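\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ett}{E_{\rm tt}}
\newcommand{\Esep}{E_{\rm sep}}
\newcommand{\Pm}{\mathsf{P}}
\newcommand{\Pthree}{\mathbf{\Pi}^0_3}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Pointed minimal systems: universality and dimension]{Isomorphism of pointed minimal systems is a universal $\Pthree$ orbit equivalence relation and detects dimension}
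\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an orbit equivalence relation is Borel reducible to the conjugacy relation of pointed minimal compact systems if and only if it is potentially $\Pthree$. We also prove that the complexity of this conjugacy relation increases strictly with the covering dimension of the phase space, and we answer a question of Li and Peng.
\end{abstract}

\maketitle

\section{Introduction}

Invariant descriptive set theory compares classification problems by treating them as equivalence relations on standard Borel spaces (see \cite{Hjorth}). Given such relations $E$ on $X$ and $F$ on $Y$, a \textbf{homomorphism} from $E$ to $F$ is a map $f\colon X\to Y$ such that $xEy$ implies $f(x)Ff(y)$. It is a \textbf{reduction} if the converse implication also holds. When a Borel reduction exists, $E$ is \textbf{Borel reducible} to $F$, and we write $E\le_B F$. The symbols $\sim_B$ and $<_B$ have the usual meaning.

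The most satisfactory way to locate a relation in this order is to show that it is the largest member of a natural class. An \textbf{orbit equivalence relation} is one induced by a Borel action of a Polish group. There is a largest such relation, called \textbf{complete}; examples were found by Sabok \cite{Sabok} and Zielinski \cite{Zielinski}. Among the orbit equivalence relations of $S_\infty$, the largest is isomorphism of countable graphs. Smaller classes are obtained by bounding the Borel rank. A relation is \textbf{potentially $\Pthree$} if it is Borel reducible to a $\Pthree$ equivalence relation on a Polish space. Hjorth, Kechris and Louveau \cite{HKL} proved that an orbit equivalence relation of $S_\infty$ is potentially $\Pthree$ exactly when it is Borel reducible to $=^+$, the equality of countable sets of reals.

Each of these benchmarks is now known to occur in the classification of minimal homeomorphisms. Deka, Garc\'ia-Ramos, Kasprzak, Kunde and Kwietniak \cite{DGKKK} showed that conjugacy of Cantor minimal systems is not Borel, and Dai, Deng, Shi, Wu and Yang \cite{Dai1} showed that it is bireducible with graph isomorphism. The latter authors also proved Sabok's conjecture that conjugacy of minimal compact systems is a complete orbit equivalence relation \cite{Dai2}. For \emph{pointed} Cantor minimal systems, Kaya \cite{Kaya} proved that conjugacy is bireducible with $=^+$.

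The remaining case is the conjugacy relation $\Pm$ of all pointed minimal compact systems. It is Borel \cite{Kaya2}. Li and Peng \cite{LP} proved that it is $\Pthree$ and that it is not classifiable by countable structures. They also showed that it is bireducible with the relation $E_{\rm csc}$ of Ding and Gu \cite{DG}, and with an orbit equivalence relation of the homeomorphism group of the Hilbert cube \cite[Theorems 7.3 and 8.2]{LP}. The lower bounds obtained in these papers are $=^+$ and $\R^\N/c_0$. Our first result determines the exact complexity of $\Pm$.

\begin{theorem}\label{universal}
An orbit equivalence relation is Borel reducible to the conjugacy relation of pointed minimal compact systems if and only if it is potentially $\Pthree$.
\end{theorem}

So there is a largest potentially $\Pthree$ orbit equivalence relation, and up to bireducibility it is $\Pm$. This extends the theorem of Hjorth, Kechris and Louveau from $S_\infty$ to all Polish groups, with $\Pm$ in the role of $=^+$.

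Our second result describes what lies between Cantor systems and arbitrary systems. Let $\Pm_n$ be the restriction of $\Pm$ to systems whose phase space has covering dimension at most $n$, and let $\Pm_{\rm fin}$ be its restriction to finite-dimensional systems.

\begin{theorem}\label{hierarchy}
$\Pm_0<_B\Pm_1<_B\Pm_2<_B\cdots<_B\Pm_{\rm fin}<_B\Pm$.
\end{theorem}

Li and Peng studied $\Pm$ through the relation $\Ett(K)$ on sequences in a compact metric space $K$, in which two sequences are equivalent when they converge along the same subsequences. They asked whether manifolds of different dimensions give relations of different complexity, and in particular whether $\Ett([0,1])<_B\Ett([0,1]^\N)$ \cite[Question 8.2]{LP}. Both answers are positive.

\begin{theorem}\label{manifolds}
If $M$ is a compact manifold and $K$ is a compact metric space with $\dim K<\dim M$, then $\Ett(M)\not\le_B\Ett(K)$. In particular,
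$$\Ett([0,1])<_B\Ett([0,1]^2)<_B\Ett([0,1]^3)<_B\cdots<_B\Ett([0,1]^\N).$$
\end{theorem}

Behind these two theorems is a strong ergodicity phenomenon.

\begin{theorem}\label{ergodic}
For every $n\ge0$, every Borel homomorphism from $\Ett([0,1]^{n+1})$ to $\Pm_n$ maps a comeager set into a single conjugacy class.
\end{theorem}

For $n=0$ this is the kind of conclusion given by Hjorth's turbulence theory \cite{Hjorth}, which is how Li and Peng separated $\Pm$ from the Cantor case. Turbulence cannot separate the higher levels, since $\R^\N/c_0$ is already reducible to $\Pm_1$. Instead we start from an arbitrary nontrivial homomorphism and build a map from the cube $[0,1]^{n+1}$ into a generic one of its values, in such a way that opposite faces have disjoint images.

The proof of Theorem \ref{universal} is a metric counterpart of the argument in \cite{HKL}. The functions it uses are graded Vaught transforms in the spirit of Ben Yaacov and Melleray \cite{BM}, and they are related to the metric Scott analysis of \cite{BDNT}. The first step in the proof of Theorem \ref{ergodic}, Lemma \ref{equicont}, is the orbit continuity argument familiar from \cite{Hjorth}. Other obstructions beyond turbulence were found by Allison and Panagiotopoulos \cite{AP}, and by Kruckman and Panagiotopoulos \cite{KP}, who use a combinatorial notion of dimension.

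In Section \ref{s:tt} we describe topological types by subalgebras of $\ell^\infty$, and we reprove the reductions of Li and Peng with control of the dimension. In Section \ref{s:sep} we show that $\Pm$ is bireducible with the equality of separable closed subsets of $\ell^\infty$, and in Section \ref{s:univ} we prove Theorem \ref{universal}. The main technical result is Theorem \ref{main}, which is proved in Sections \ref{s:hom} and \ref{s:dim}. Theorems \ref{hierarchy}, \ref{manifolds} and \ref{ergodic} are deduced from it in Section \ref{s:red}.

\section{Preliminaries}

We write $I=[0,1]$ and $Q=I^\N$, and we give $\R^m$ the maximum norm $|\cdot|$. For families $x,y$ of points of $\R^m$ with the same index set, let $\|x-y\|=\sup_j|x_j-y_j|$. Product spaces carry the product topology, and we say ``in norm'' when we mean the topology given by $\|\cdot\|$. The spaces $\ell^\infty$ and $c_0$ consist of real sequences.

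A \textbf{pointed minimal compact system} is a triple $(X,T,x)$, where $T$ is a homeomorphism of a compact metric space $X$ all of whose orbits are dense, and $x\in X$. Two such triples are \textbf{conjugate} if some homeomorphism intertwines the maps and matches the distinguished points. As in \cite[Section 2]{LP}, we code them by pairs $(X,x)$, where $X$ is a minimal subsystem of the shift $(Q^\Z,S)$ and $x\in X$. These pairs form a $G_\delta$ subset of $\mathcal K(Q^\Z)\times Q^\Z$. The condition $\dim X\le n$ is also $G_\delta$, since it says that $X$ has finite open covers of arbitrarily small mesh in which no point lies in more than $n+1$ sets. So $\Pm$, $\Pm_n$ and $\Pm_{\rm fin}$ are relations on standard Borel spaces.

We need two facts from dimension theory.

\begin{fact}\label{dimension}
Let $K$ be a compact metric space.
\begin{enumerate}
\item Suppose that there is a continuous map $I^m\to K$ under which the faces $\{p_l=0\}$ and $\{p_l=1\}$ have disjoint images, for each $l=1,\dots,m$. Then $\dim K\ge m$.
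\item If $K$ has a continuous map to a zero-dimensional compact metric space whose fibers all have dimension at most $n$, then $\dim K\le n$.
\end{enumerate}
\end{fact}

\begin{proof}
(1) If $\dim K<m$, then any $m$ pairs of disjoint closed sets in $K$ have partitions with empty intersection \cite[1.7.9]{Engelking}. Pulling back, we get partitions between the opposite faces of $I^m$ with empty intersection, contrary to \cite[1.8.1]{Engelking}. Part (2) is a case of Hurewicz's theorem \cite[1.12.4]{Engelking}.
\end{proof}

The following facts on Baire category are in \cite[Sections 8 and 16]{Kechris}. We use them, and the Kuratowski--Ulam theorem, throughout.

\begin{fact}\label{category}
Let $X$ and $Y$ be Polish spaces.
\begin{enumerate}
\item A Borel map from $X$ to a separable metric space has a continuous restriction to some dense $G_\delta$ set.
\item If $B\subseteq X\times Y$ is Borel and $V\subseteq Y$ is open, then the set of $x$ for which $B_x$ is nonmeager in $V$ is Borel. The same holds for ``comeager''.
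\item If the union of countably many Borel sets is comeager in $X$, then the open sets in which one of them is comeager have dense union.
\item A Borel subset of $X^\N$ that is invariant under changing finitely many coordinates is meager or comeager.
\end{enumerate}
\end{fact}

\section{Topological type of sequences}\label{s:tt}

For a sequence $x$ in a compact metric space $K$, let $L(x)$ be its set of subsequential limits. The next definition is from \cite{LP}.

\begin{definition}
Two sequences $x$ and $y$, possibly in different compact metric spaces, have the same \textbf{topological type} if they converge along the same increasing sequences of indices. The resulting equivalence relation on $K^\N$ is denoted by $\Ett(K)$.
\end{definition}

If $K$ embeds in $K'$, then clearly $\Ett(K)\le_B\Ett(K')$. We attach to $x\in K^\N$ the set
$$A(x)=\{f\circ x+c: f\in C(K,\R),\ c\in c_0\}\subseteq\ell^\infty.$$

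\begin{lemma}\label{algebra}
Let $x\in K^\N$, and let $y$ be a sequence in a compact metric space.
\begin{enumerate}
\item A sequence $a\in\ell^\infty$ belongs to $A(x)$ if and only if it converges along every increasing sequence of indices along which $x$ converges.
\item $A(x)$ is a separable closed unital subalgebra of $\ell^\infty$. If $K=Q$, it is generated by $c_0$ and the coordinate sequences of $x$.
\item $x$ and $y$ have the same topological type if and only if $A(x)=A(y)$. In that case $\lim_kx_{n_k}\mapsto\lim_ky_{n_k}$ defines a homeomorphism from $L(x)$ onto $L(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The condition is clearly necessary. Suppose that it holds. For $p\in L(x)$, put $f(p)=\lim_ka_{n_k}$, where $(n_k)$ is any increasing sequence with $x_{n_k}\to p$. This is well defined, since $x$ also converges to $p$ along the union of two such sequences. If $p_i\to p$ in $L(x)$, choose increasing $n_i$ such that $x_{n_i}$ is within $1/i$ of $p_i$ and $|a_{n_i}-f(p_i)|<1/i$. Then $x_{n_i}\to p$, so $f(p_i)\to f(p)$. Thus $f$ is continuous, and we extend it continuously to $K$. The sequence $a-f\circ x$ tends to $0$ along every subsequence on which $x$ converges. By compactness it lies in $c_0$.

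(2) By (1), $A(x)$ is a closed unital subalgebra. It is separable because $C(K,\R)$ and $c_0$ are. The last claim follows from the Stone--Weierstrass theorem.

(3) By (1), the type of $x$ determines $A(x)$. Conversely, $x$ converges along a sequence of indices exactly when all members of $A(x)$ do. The map in the statement and its inverse are well defined and continuous by the argument in (1).
\end{proof}

In particular, if $x$ and $y$ have the same type, then they converge along the same sequences of indices tending to infinity, whether or not these are increasing.

Apart from the statements about dimension, the next proposition is \cite[Theorem 7.3]{LP}. We use a simpler Toeplitz sequence in place of the Oxtoby sequences of \cite{LP,Williams}.

\begin{proposition}\label{translation}
\leavevmode
\begin{enumerate}
\item There is a Borel reduction from $\Pm$ to $\Ett(Q)$ that sends each system to a sequence whose limit set is homeomorphic to the phase space.
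\item There is a Borel reduction from $\Ett(Q)$ to $\Pm$ that sends each $x$ to a system of dimension at most $\dim L(x)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Identify $Q^\Z$ with $Q$, and send $(X,x)$ to the sequence $(x,Sx,x,S^2x,x,S^3x,\dots)$. Its limit set is $X$ by minimality. Conjugate pointed systems give sequences of the same type. Conversely, suppose that $(X,x)$ and $(Y,y)$ give sequences of the same type, and let $h\colon X\to Y$ be the homeomorphism from Lemma \ref{algebra}(3). The constant terms show that $h(x)=y$. Every $p\in X$ is a limit $\lim_kS^{n_k}x$ with $(n_k)$ increasing, and then $h(Sp)=\lim_kS^{n_k+1}y=Sh(p)$.

(2) Let $\Z_2$ be the group of $2$-adic integers, and fix $\alpha\in\Z_2\setminus\Z$. Let $\nu(a)$ be the $2$-adic valuation of $a-\alpha$. The function $\nu$ is locally constant off $\alpha$, and $a_i\to\alpha$ exactly when $\nu(a_i)\to\infty$. Regard $\Z_2\times Q$ as a subset of $Q$. For $x\in Q^\N$, define $z_x\in(\Z_2\times Q)^\Z$ by
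$$z_x(n)=(n,x_{\nu(n)}),$$
and let $X_x$ be its orbit closure. As $k\to\infty$ we have $S^{2^kj}z_x\to z_x$ uniformly in $j\in\Z$, so $X_x$ is minimal. The map $x\mapsto(X_x,z_x)$ is Borel.

For a sequence $(n_i)$ of integers, $S^{n_i}z_x$ converges if and only if the following two conditions hold:
\begin{itemize}
\item $n_i$ converges to some $a\in\Z_2$;
\item if $a+n=\alpha$ for some (necessarily unique) $n\in\Z$, then $x_{\nu(n_i+n)}$ converges.
\end{itemize}
In the second condition $\nu(n_i+n)\to\infty$. So if $x$ and $y$ have the same type, then $S^{n_i}z_x$ and $S^{n_i}z_y$ converge for the same $(n_i)$, and the pointed systems are conjugate by (1). Conversely, given an increasing sequence $(k_i)$, choose integers $n_i$ with $\nu(n_i)=k_i$. Then $x_{k_i}$ converges if and only if $S^{n_i}z_x$ does. So the pointed conjugacy class determines the type of $x$.

Finally, map $X_x$ to $\Z_2$ by taking the first component of the coordinate at $0$. By the description of limits above, the fiber over $a$ is a point if $a\notin\alpha+\Z$, and otherwise it embeds in $L(x)$. Now apply Fact \ref{dimension}(2).
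\end{proof}

\section{The equivalence relation $\Esep$}\label{s:sep}

In this section we regard $Q$ as a subset of $\ell^\infty$.

\begin{definition}
Two sequences $(a^j)$ and $(b^j)$ of elements of $Q$ are \textbf{$\Esep$-equivalent} if the sets $\{a^j:j\in\N\}$ and $\{b^j:j\in\N\}$ have the same closure in norm.
\end{definition}

The condition $\|a^j-b^i\|\le r$ is closed in the product topology. Hence $\Esep$ is a $\Pthree$ equivalence relation on $Q^\N$.

\begin{proposition}\label{sep}
$\Esep\sim_B\Ett(Q)\sim_B\Pm$.
\end{proposition}

\begin{proof}
By Proposition \ref{translation}, only the first equivalence needs proof.

Fix countable dense sets in $C(Q,\R)$ and in $c_0$. Given $x\in Q^\N$, list the sequences $f\circ x+c$ with $f$ and $c$ in these sets, each truncated so that it takes values in $I$. By Lemma \ref{algebra}, the norm closure of this list is $A(x)\cap Q$, which determines $A(x)$. So $\Ett(Q)\le_B\Esep$.

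For the other direction, let $W$ be the set of pairs $(k,w)$, where $k\ge1$ is an integer and $w$ is a finite sequence of rationals. We identify $W$ with $\N$. For $a\in Q$, define $\psi(a)\in I^W$ by
$$\psi(a)(k,w)=\max\Big(0,\ \frac1k-\max_{i<{\rm length}(w)}|a_i-w_i|\Big),$$
where the inner maximum is $0$ if $w$ is empty. Then $\|\psi(a)-\psi(b)\|\le\|a-b\|$. Given $(a^j)\in Q^\N$, let $\sigma\in Q^W$ be the sequence in $Q$ whose $j$-th coordinate sequence is $\psi(a^j)$. The map $(a^j)\mapsto\sigma$ is continuous. Let $Z$ be the norm closure of $\{a^j:j\in\N\}$. By Lemma \ref{algebra}(2), $A(\sigma)$ is the closed unital algebra generated by $c_0$ and $\psi(Z)$, so it depends only on $Z$. It remains to show that it determines $Z$. We claim that
$$Z=\{b\in Q:\psi(b)\in A(\sigma)\}.$$

One inclusion is clear. Let $b\in Q\setminus Z$, and choose $k$ with $\|b-a^j\|>2/k$ for all $j$. For $n\ge1$, choose $w^n$ of length $n$ with $|b_i-w^n_i|<1/n$ for all $i<n$. For each $j$ we have $\psi(a^j)(k,w^n)=0$ for all large $n$, whereas $\psi(b)(k,w^n)\to1/k$. On the other hand, $\psi(a)(n,\emptyset)=1/n$ for every $a$. Thus along the set of all indices $(k,w^n)$ and $(n,\emptyset)$, the sequence $\sigma$ converges to $0\in Q$ and $\psi(b)$ does not converge. By Lemma \ref{algebra}(1), $\psi(b)\notin A(\sigma)$.
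\end{proof}

\section{Orbit equivalence relations with $\Pthree$ invariants}\label{s:univ}

We show that any $\Pthree$ invariant of a Polish group action is determined by a separable closed subset of $\ell^\infty$.

\begin{theorem}\label{factor}
Let a Polish group $G$ act in a Borel way on a standard Borel space $X$, with orbit equivalence relation $E_G$. Let $F$ be an equivalence relation on a Polish space $Y$ all of whose classes are $\Pthree$, and let $f$ be a Borel homomorphism from $E_G$ to $F$. Then there is a Borel map $\sigma\colon X\to Q^\N$ such that
$$x\,E_G\,y\ \Longrightarrow\ \sigma(x)\,\Esep\,\sigma(y)\ \Longrightarrow\ f(x)\,F\,f(y).$$
\end{theorem}

Fix a compatible right-invariant metric $d$ on $G$, and write $|g|=d(g,1)$. Then $|gh|\le|g|+|h|$ and $|g^{-1}|=|g|$. For an open set $O\subseteq Y$ and $z\in X$, define
$$\varphi_O(z)=\inf\Big(\{1\}\cup\big\{r>0:\{g:|g|<r,\ f(gz)\in O\}\text{ is nonmeager}\big\}\Big).$$
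This is a Borel function of $z$ by Fact \ref{category}(2). Let $(O_i)$ be a countable base of $Y$, and put
$$\Phi(z)=(\varphi_{O_i}(z))_{i\in\N}\in Q.$$
Call $z$ \textbf{regular} if $\varphi_O(z)=0$ for every open set $O$ containing $f(z)$. Note that if $z$ is regular, $C$ is closed and $\varphi_{Y\setminus C}(z)>0$, then $f(z)\in C$.

\begin{lemma}\label{vaught}
Let $z,z'\in X$.
\begin{enumerate}
\item $\|\Phi(hz)-\Phi(z)\|\le|h|$ for all $h\in G$.
\item $|\varphi_O(z)-\varphi_O(z')|\le\|\Phi(z)-\Phi(z')\|$ for every open set $O\subseteq Y$.
\item $gz$ is regular for comeagerly many $g$.
\item Let $B$ be an $F_\sigma$ set containing $f(Gz)$. For comeagerly many $g$ there is a closed set $C\subseteq B$ with $\varphi_{Y\setminus C}(gz)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $|g|<r$ and $f(gz)\in O$, then $g'=gh^{-1}$ satisfies $|g'|<r+|h|$ and $f(g'hz)\in O$. Translation preserves category, so $\varphi_O(hz)\le\varphi_O(z)+|h|$. The other inequality is symmetric.

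(2) A countable union is nonmeager exactly when one of its terms is. So for nonempty $O$ we have $\varphi_O=\inf\{\varphi_{O_i}:O_i\subseteq O\}$. Also $\varphi_\emptyset=1$.

(3) The map $g\mapsto f(gz)$ is continuous on a comeager set $D$. If $g\in D$ and $f(gz)\in O$, then $f(hgz)\in O$ for all $h\in Dg^{-1}$ close enough to $1$. So $\varphi_O(gz)=0$.

(4) Write $B=\bigcup_jC_j$ with $C_j$ closed. The Borel sets $\{g:f(gz)\in C_j\}$ cover $G$. By Fact \ref{category}(3), an open dense set of $g$ have a neighborhood in which one of them is comeager. For such $g$ and the corresponding $j$, we have $\varphi_{Y\setminus C_j}(gz)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
Let $(g_j)$ be dense in $G$, and put $\sigma(z)=(\Phi(g_jz))_j$. By Lemma \ref{vaught}(1), $\|\Phi(gz)-\Phi(hz)\|\le d(g,h)$. So the terms of $\sigma(z)$ are dense in $\Phi(Gz)$ in norm, and the first implication follows.

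Now suppose that $\Phi(Gx)$ and $\Phi(Gy)$ have the same norm closure. We will find a point in the $F$-classes of both $f(x)$ and $f(y)$. Write these classes as $\bigcap_nB_{2n}$ and $\bigcap_nB_{2n+1}$ respectively, with each $B_n$ an $F_\sigma$ set. Let $\Omega_n$ be $Gx$ for even $n$ and $Gy$ for odd $n$, so that $f(\Omega_n)\subseteq B_n$. Fix a complete compatible metric $d_Y$ on $Y$. We construct regular points $z_n\in\Omega_n$ and closed sets $C_n\subseteq B_n$ such that
\begin{equation}\label{construction}
\varphi_{Y\setminus C_i}(z_n)>0\ \text{ for all }i\le n,\qquad\text{and}\qquad d_Y(f(z_n),f(z_{n+1}))<2^{-n}.
\end{equation}

Parts (3) and (4) of Lemma \ref{vaught} give $z_0$ and $C_0$. Given $z_n$ and $C_0,\dots,C_n$, choose $r>0$ such that $\varphi_{Y\setminus C_i}(z_n)>2r$ for all $i\le n$. Let $O$ be the open ball of radius $2^{-n}$ around $f(z_n)$. By regularity, $\varphi_O(z_n)=0$. By our assumption there is $z'\in\Omega_{n+1}$ with $\|\Phi(z')-\Phi(z_n)\|<r$. Then $\varphi_O(z')<r<1$ by Lemma \ref{vaught}(2), so the set of $g$ with $|g|<r$ and $f(gz')\in O$ is nonmeager. By parts (3) and (4), it contains an element $g$ such that $z_{n+1}=gz'$ is regular and $\varphi_{Y\setminus C_{n+1}}(z_{n+1})>0$ for some closed $C_{n+1}\subseteq B_{n+1}$. Since $\|\Phi(z_{n+1})-\Phi(z_n)\|<2r$, we still have $\varphi_{Y\setminus C_i}(z_{n+1})>0$ for $i\le n$. This completes the construction.

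By \eqref{construction} and regularity, $f(z_n)\in C_i$ whenever $n\ge i$, and the sequence $(f(z_n))$ is Cauchy. Its limit lies in every $C_i$, hence in both classes. So $f(x)Ff(y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{universal}]
By Proposition \ref{sep}, every relation Borel reducible to $\Pm$ is Borel reducible to the $\Pthree$ relation $\Esep$. Conversely, let $f$ be a Borel reduction from an orbit equivalence relation $E_G$ to a $\Pthree$ equivalence relation. Then the map $\sigma$ of Theorem \ref{factor} is a Borel reduction from $E_G$ to $\Esep$, and $\Esep\le_B\Pm$.
\end{proof}

Taking $f$ to be the identity in Theorem \ref{factor}, we see that a hypothesis on the individual orbits is enough.

\begin{corollary}
If a Polish group acts in a Borel way on a Polish space and every orbit is $\Pthree$, then the orbit equivalence relation is Borel reducible to $\Pm$. For example, $\R^\N/\ell^p\le_B\Pm$ for $1\le p<\infty$.
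\end{corollary}

\section{Homomorphisms from $\Ett([0,1]^m)$}\label{s:hom}

In this section and the next, we fix $m\ge1$ and write $X=(I^m)^\N$. Our goal is the following dichotomy. Note that its hypothesis holds for every Borel homomorphism from $\Ett(I^m)$ to $\Ett(Q)$.

\begin{theorem}\label{main}
Let $\theta\colon X\to Q^\N$ be Borel. Suppose that $\theta(x)$ and $\theta(y)$ have the same topological type in each of the following cases:
\begin{enumerate}
\item[(a)] $|x_j-y_j|\to0$;
\item[(b)] $y=g\circ x$ for some homeomorphism $g$ of $I^m$.
\end{enumerate}
Then $\theta$ maps a comeager set into a single $\Ett(Q)$-class, or $\dim L(\theta(x))\ge m$ for comeagerly many $x$.
\end{theorem}

The idea is as follows. If $\theta$ is not trivial, some real coordinate of $\theta(x)_k$ is sensitive to far coordinates of $x$, for large $k$. Moving these coordinates produces a path in $L(\theta(x))$. To obtain a cube instead of a path, we read the same motion through $m$ homeomorphisms, each of which sees a different direction. We begin by constructing these homeomorphisms.

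For $q\ge2$, divide $I^m$ into $q^m$ congruent cubes, and let $\Gamma_q$ be the set of their centers. Two points of $\Gamma_q$ are \textbf{adjacent} if they differ in exactly one coordinate, and there by $1/q$.

\begin{lemma}\label{decoders}
For all $q\ge2$, $N\ge m$ and $\eta>0$, there are homeomorphisms $g_1,\dots,g_N$ of $I^m$ with the following properties.
\begin{enumerate}
\item Each $g_i$ fixes $\Gamma_q$ pointwise and moves no point by more than $1/q$.
\item For all adjacent $v,w\in\Gamma_q$ and all $i_1<\dots<i_m$, there is a continuous map $c\colon I^m\to I^m$ such that for each $l=1,\dots,m$,
$$|g_{i_l}(c(p))-v|\le\eta\ \text{ if }p_l=0,\qquad |g_{i_l}(c(p))-w|\le\eta\ \text{ if }p_l=1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\eta<1/(4q)$. Replacing each $p_l$ by $1-p_l$ exchanges the roles of $v$ and $w$, so it is enough to treat each adjacent pair $e=(v,w)$ in one order.

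For each such $e$ and each $m$-element set $T\subseteq\{1,\dots,N\}$, choose a closed $m$-dimensional box $R_{e,T}$ with sides parallel to the axes. In the direction of $w-v$, it spans the segment from $v$ to $w$ with length $\eta/2$ removed at each end. In the other directions, it stays within $\eta/4$ of that segment. These boxes lie in $I^m$, miss $\Gamma_q$ and have diameter at most $1/q$. Boxes belonging to different pairs $e$ are disjoint. If $m\ge2$, we place the boxes belonging to the same $e$ side by side, so that they are disjoint too. If $m=1$, each $i$ belongs to only one set $T$. In both cases, for each fixed $i$ the boxes $R_{e,T}$ with $i\in T$ are pairwise disjoint.

Identify $R_{e,T}$ affinely with $[-2m,2m]^m$, with the first axis pointing from $v$ to $w$. In these coordinates, let $c(p)=(2p_1-1,\dots,2p_m-1)$. So $c$ parametrizes the inner cube $[-1,1]^m$. For each $l$ we define a homeomorphism $h_l$ of the box that fixes its boundary pointwise. It is the composition of the following two maps.

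The first map is the identity if $l=1$. Otherwise it rotates the $(1,l)$-plane by an angle depending continuously on the Euclidean norm of the point. On the ball of radius $\sqrt m$ it is the quarter turn taking the $l$-th axis to the first, and outside the ball of radius $2m$ it is the identity. Thus it carries the faces $\{\xi_l=\pm1\}$ of the inner cube onto the faces $\{\xi_1=\pm1\}$.

The second map is
$$(\xi_1,\xi')\mapsto\big((1-\beta(\xi'))\xi_1+\beta(\xi')\lambda(\xi_1),\ \xi'\big).$$
Here $\beta\colon[-2m,2m]^{m-1}\to I$ is continuous, equal to $1$ on $[-1,1]^{m-1}$ and to $0$ on the boundary (for $m=1$ take $\beta=1$). The function $\lambda$ is an increasing homeomorphism of $[-2m,2m]$. We take $\lambda(\pm1)$ so close to $\pm2m$ that, in the metric of $I^m$, the faces $\{\xi_1=\pm1\}$ of the inner cube land within $\eta/2$ of the two ends of the box.

Then $h_l(c(p))$ is within $\eta$ of $v$ when $p_l=0$, and within $\eta$ of $w$ when $p_l=1$. Define $g_i$ to be $h_l$ on $R_{e,T}$ whenever $i$ is the $l$-th element of $T$, and the identity elsewhere.
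\end{proof}

Fix homeomorphisms as in Lemma \ref{decoders} for each $q$, $N$ and rational $\eta$. If $g$ is one of them and $\ell\in\N$, let $g^{[\ell]}$ be the homeomorphism of $X$ that applies $g$ to the coordinates $j\ge\ell$ and leaves the others unchanged. Let $H$ be the countable group generated by all the maps $g^{[\ell]}$.

From now on $\theta$ is as in Theorem \ref{main}. By (a) and (b), $\theta(\tau x)$ has the same type as $\theta(x)$ for all $\tau\in H$. Let $\F$ be the countable set of all maps $u\colon X\to\ell^\infty$ of the form
$$u(x)=\text{the $r$-th coordinate sequence of }\theta(\tau x),\qquad r\in\N,\ \tau\in H.$$
We write $u_k(x)\in I$ for the $k$-th term of $u(x)$. If $u\in\F$ and $\tau\in H$, then $u\circ\tau\in\F$. By Lemma \ref{algebra},
\begin{equation}\label{inA}
u(y)\in A(\theta(x))\quad\text{whenever }u\in\F\text{ and }|x_j-y_j|\to0.
\end{equation}
Let $\Theta(x)$ be the sequence in the compact metrizable space $I^\F$ with terms $\Theta_k(x)=(u_k(x))_{u\in\F}$. It converges along a subsequence exactly when all the sequences $\theta(\tau x)$ do, so it has the same type as $\theta(x)$. Hence
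\begin{equation}\label{sameL}
L(\Theta(x))\text{ is homeomorphic to }L(\theta(x)).
\end{equation}
Finally, fix an $H$-invariant dense $G_\delta$ set $C\subseteq X$ on which all the functions $u_k$ are continuous.

\begin{definition}
Let $u\in\F$ and $\eps>0$. A pair $(O,\delta)$, with $O\subseteq X$ open and $\delta>0$, \textbf{controls} $(u,\eps)$ if $\|u(y)-u(z)\|\le\eps$ for all $y,z\in O\cap C$ with $\|y-z\|<\delta$.
\end{definition}

\begin{lemma}\label{equicont}
For all $u\in\F$ and $\eps>0$, the open sets $O$ such that some pair $(O,\delta)$ controls $(u,\eps)$ have dense union in $X$.
\end{lemma}

\begin{proof}
We pass to a space on which perturbations are given by a group action. Let $\tilde X=(\R^m)^\N$, and let $\pi\colon\tilde X\to X$ apply the folding map $t\mapsto{\rm dist}(t,2\Z)$ to every real coordinate. This is a continuous open surjection, so $\tilde C=\pi^{-1}(C)$ is comeager. Put $\tilde u=u\circ\pi$. The Polish group $G$ of null sequences in $\R^m$, with the norm $\|\cdot\|$, acts continuously on $\tilde X$ by translation. Let $G_\delta$ denote its open ball of radius $\delta$ around $0$. For rational $\delta>0$, consider the Borel set
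$$Z_\delta=\{z\in\tilde X:\|\tilde u(z+g)-\tilde u(z)\|\le\eps\text{ for comeagerly many }g\in G_\delta\}.$$

Fix $z\in\tilde X$. By \eqref{inA}, the map $g\mapsto\tilde u(z+g)$ takes values in the norm-separable space $A(\theta(\pi z))$. Preimages of closed balls are Borel, so this map is Borel for the norm topology. Hence it is norm-continuous on a comeager subset of $G$, and for $g$ in this subset we have $z+g\in\bigcup_\delta Z_\delta$. By the Kuratowski--Ulam theorem, some translate of $\bigcup_\delta Z_\delta$ is comeager in $\tilde X$, and so is the set itself. Thus the open sets $\tilde O$ in which some $Z_\delta$ is comeager have dense union.

Fix such $\tilde O$ and $\delta$. By the Kuratowski--Ulam theorem again, the set $D$ of pairs $(z,g)\in\tilde O\times G_\delta$ with
$$z\in\tilde C,\qquad z+g\in\tilde C,\qquad\|\tilde u(z+g)-\tilde u(z)\|\le\eps$$
is dense in $\tilde O\times G_\delta$. Let $y,y'\in\tilde O\cap\tilde C$ with $\|y-y'\|<\delta$. The truncations of $y'-y$ to finitely many coordinates lie in $G_\delta$. So there are $(z^n,g^n)\in D$ with $z^n\to y$ and $z^n+g^n\to y'$ in $\tilde X$. Each $\tilde u_k$ is continuous on $\tilde C$, and therefore $\|\tilde u(y)-\tilde u(y')\|\le\eps$.

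We may restrict attention to sets $\tilde O$ that confine finitely many real coordinates to intervals containing no integer and leave the other coordinates free. These still have dense union. For such a set, $O=\pi(\tilde O)$ is open, and any two points of $O$ lift to points of $\tilde O$ at the same norm distance. So $(O,\delta)$ controls $(u,\eps)$, and these sets $O$ have dense union in $X$.
\end{proof}

\begin{definition}
A point $x\in C$ is \textbf{typical} if it has the following three properties.
\begin{enumerate}
\item[(T1)] For all $u\in\F$ and $\eps>0$, some pair $(O,\delta)$ with $x\in O$ controls $(u,\eps)$.
\item[(T2)] If $z^n\in C$, $z^n\to x$ and $k_n\to\infty$, then every cluster point of $(\Theta_{k_n}(z^n))_n$ belongs to $L(\Theta(x))$.
\item[(T3)] For every finite $J\subseteq\N$, the set $C$ is dense in $\{y\in X:y_j=x_j\text{ for all }j\notin J\}$.
\end{enumerate}
\end{definition}

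\begin{lemma}\label{typical}
The set of typical points is comeager.
\end{lemma}

\begin{proof}
Property (T1) holds on a comeager set by Lemma \ref{equicont}, and (T3) does by the Kuratowski--Ulam theorem. For (T2), let $W$ range over a countable base of $I^\F$, and for $n\in\N$ put
$$U_{W,n}=\{y\in C:\Theta_k(y)\in W\text{ for some }k\ge n\}.$$
This set is open in $C$, so its boundary in $C$ is nowhere dense. Suppose that $x\in C$ lies in none of these boundaries, and let $p$ be a cluster point as in (T2). For every basic $W\ni p$ and every $n$, the point $x$ is in the closure of $U_{W,n}$, hence in $U_{W,n}$. This says that $p\in L(\Theta(x))$.
\end{proof}

\begin{definition}
A typical point $x$ is \textbf{stable} if for all $u\in\F$ and $\eps>0$ there is $n$ with the following property: $|u_k(y)-u_k(x)|\le\eps$ whenever $k\ge n$ and $y\in C$ agrees with $x$ outside a finite subset of $[n,\infty)$.
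\end{definition}

\begin{lemma}\label{stable}
If the set of stable points is not meager, then $\theta$ maps a comeager set into a single $\Ett(Q)$-class.
\end{lemma}

\begin{proof}
Let $x$ be stable and $u\in\F$. We first show that $u|_C$, as a map into $(\ell^\infty,\|\cdot\|)$, is continuous at $x$. Given $\eps>0$, take $(O,\delta)$ as in (T1) and $n$ as in the definition of stability. After enlarging $n$ and shrinking $\delta$, we may assume that
$$V=\{y\in X:|y_j-x_j|<\delta\text{ for all }j<n\}\subseteq O.$$
Let $y\in V\cap C$ and $k\ge n$. By (T3) and the continuity of $u_k$ on $C$, there is $y'\in V\cap C$ that differs from $x$ in finitely many coordinates and satisfies $|u_k(y')-u_k(y)|\le\eps$. Let $J=\{j\ge n:y'_j\ne x_j\}$. By (T3) there is $y''\in C$ that agrees with $x$ outside $J$ and satisfies $|y''_j-y'_j|<\delta$ for $j\in J$. Then $y''\in V$ and $\|y''-y'\|<\delta$, so $|u_k(y'')-u_k(y')|\le\eps$. By stability, $|u_k(y'')-u_k(x)|\le\eps$. Thus $|u_k(y)-u_k(x)|\le3\eps$ for all $k\ge n$. The finitely many functions $u_k$ with $k<n$ are continuous on $C$, so the claim follows.

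Consequently, the image of the set of stable points under each $u\in\F$ is separable in norm. Let $B$ be the closed unital subalgebra of $\ell^\infty$ generated by $c_0$ and all these images. It is separable. By Lemma \ref{algebra}(2), $A(\theta(x))\subseteq B$ holds exactly when every coordinate sequence of $\theta(x)$ is at distance $0$ from $B$. This is a Borel condition on $x$. It holds at all stable points, and by (a) it is invariant under changing finitely many coordinates. By Fact \ref{category}(4), it holds on a comeager set.

For $b\in B$, the function $x\mapsto{\rm dist}(b,A(\theta(x)))$ is Borel, as it is an infimum of $\|b-f\circ\theta(x)-c\|$ over countably many $f$ and $c$. It is also invariant under changing finitely many coordinates, so it is constant on a comeager set. Let $b$ range over a countable dense subset of $B$. We get a comeager set on which $A(\theta(x))$ is a closed subset of $B$ with a fixed distance function. So $A(\theta(x))$ is constant there, and Lemma \ref{algebra}(3) finishes the proof.
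\end{proof}

\section{Dimension of the limit set}\label{s:dim}

We keep the notation of Section \ref{s:hom}.

\begin{proposition}\label{unstable}
If $x$ is typical and not stable, then $\dim L(\theta(x))\ge m$.
\end{proposition}

\begin{proof}
Since $x$ is not stable, there are $u\in\F$ and $\eps>0$ with the following property. For each $n$ there are $k_n\ge n$, a finite set $J_n\subseteq[n,\infty)$ and a point $y^n\in C$ agreeing with $x$ outside $J_n$, such that
\begin{equation}\label{jump}
|u_{k_n}(y^n)-u_{k_n}(x)|>5\eps.
\end{equation}

\smallskip
\noindent\textbf{Step 1. A continuous map into $L(\Theta(x))$.}
Let $P=\{(n,j):n\in\N,\ j\in J_n\}$, and give $T=(I^m)^P$ the norm metric. Say that a sequence $(z^n)$ in $C$ \textbf{represents} $t\in T$ if each $z^n$ agrees with $x$ outside $J_n$ and
$$\max_{j\in J_n}|z^n_j-t_{n,j}|\to0.$$
By (T3), every $t$ has a representing sequence. Every representing sequence converges to $x$, because $J_n\subseteq[n,\infty)$. Fix a nonprincipal ultrafilter $\mathcal U$ on $\N$. For $u'\in\F$, put
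$$F_{u'}(t)=\lim_{n\to\mathcal U}u'_{k_n}(z^n),\qquad\text{where $(z^n)$ represents $t$.}$$

Suppose that $(O,\delta)$ controls $(u',\kappa)$ and $x\in O$. If $\|t-t'\|<\delta$, then the terms of any two sequences representing $t$ and $t'$ are eventually in $O$ and less than $\delta$ apart in norm. So the two limits differ by at most $\kappa$. By (T1), it follows that $F_{u'}$ is well defined and continuous, and that
\begin{equation}\label{modulus}
\|t-t'\|<\delta\ \Longrightarrow\ |F_{u'}(t)-F_{u'}(t')|\le\kappa.
\end{equation}
By (T2), the continuous map $F=(F_{u'})_{u'\in\F}$ sends $T$ into $L(\Theta(x))$.

\smallskip
\noindent\textbf{Step 2. Choice of the homeomorphisms.}
We make the following choices, in this order.
\begin{itemize}
\item A pair $(O,\delta)$ with $x\in O$ that controls $(u,\eps)$, and an integer $q\ge2$ with $1/q<\delta$.
\item The numbers $D=mq^{2m+1}$, $N=(m-1)D+1$ and $\eps'=\eps/(3D)$.
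\item A pair $(O',\delta')$ with $x\in O'$ that controls $(u,\eps')$, and a rational $\eta$ with $0<\eta<\delta'$.
\item An integer $\ell$ such that every point agreeing with $x$ at the coordinates $j<\ell$ lies in $O\cap O'$.
\end{itemize}
Let $g_1,\dots,g_N$ be the homeomorphisms fixed after Lemma \ref{decoders} for $q$, $N$ and $\eta$. Put $\tau_i=g_i^{[\ell]}\in H$, and define
$$U_i(s)=F_{u\circ\tau_i}(g_i^{-1}\circ s),\qquad s\in T.$$

If $(z^n)$ represents $g_i^{-1}\circ s$, then $U_i(s)$ is the limit of $u_{k_n}(\tau_iz^n)$ along $\mathcal U$. For $n\ge\ell$, the point $\tau_iz^n$ lies in $C\cap O\cap O'$ and agrees with $\tau_ix$ outside $J_n$. Moreover, $\max_{j\in J_n}|(\tau_iz^n)_j-s_{n,j}|\to0$ by the uniform continuity of $g_i$.

Since $\|\tau_ix-x\|\le1/q<\delta$, the points $\tau_iz^n$ are eventually less than $\delta$ in norm from the terms of any sequence representing $s$. As $(O,\delta)$ controls $(u,\eps)$, we get
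\begin{equation}\label{close}
|U_i(s)-F_u(s)|\le\eps\qquad\text{for all }s\in T.
\end{equation}
If $\|s-s'\|\le\eta$, then the points $\tau_iz^n$ obtained from $s$ and from $s'$ agree outside $J_n$, and are eventually less than $\delta'$ apart on $J_n$. As $(O',\delta')$ controls $(u,\eps')$, we get
\begin{equation}\label{fine}
\|s-s'\|\le\eta\ \Longrightarrow\ |U_i(s)-U_i(s')|\le\eps'.
\end{equation}

\smallskip
\noindent\textbf{Step 3. A move detected by $m$ of the functions $U_i$.}
The constant sequence $(x)$ and the sequence $(y^n)$ represent two elements of $T$. By \eqref{jump}, the values of $F_u$ at these elements differ by at least $5\eps$. Move each coordinate of both elements to a nearest point of $\Gamma_q$, obtaining $a,b\in\Gamma_q^P$. Each coordinate moves by at most $1/(2q)<\delta$, so \eqref{modulus} gives $|F_u(a)-F_u(b)|\ge3\eps$. By \eqref{close},
\begin{equation}\label{total}
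|U_i(a)-U_i(b)|\ge\eps\qquad\text{for }i=1,\dots,N.
\end{equation}

We now pass from $a$ to $b$ in a bounded number of moves. Go through the $q^{2m}$ ordered pairs of points of $\Gamma_q$ one at a time. For each pair, take all the indices in $P$ at which $(a,b)$ equals that pair. Move the corresponding coordinates together from the first point to the second, along a path of adjacent points of length less than $mq$. After adding repetitions, this gives a chain
$$a=s^0,\ s^1,\ \dots,\ s^D=b\qquad\text{in }\Gamma_q^P.$$
In each step, all the coordinates that change go from one and the same point $v$ to one and the same adjacent point $w$.

By \eqref{total}, each $U_i$ changes by at least $\eps/D=3\eps'$ in some step. Since $N>(m-1)D$, one step works for $m$ different values of $i$. So there are consecutive terms $s,s'$ of the chain and $i_1<\dots<i_m$ such that
\begin{equation}\label{step}
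|U_{i_l}(s)-U_{i_l}(s')|\ge3\eps'\qquad\text{for }l=1,\dots,m.
\end{equation}
Let $P'\subseteq P$ be the set of indices at which $s$ and $s'$ differ. On $P'$ they are constant, with adjacent values $v$ and $w$ respectively.

\smallskip
\noindent\textbf{Step 4. The cube.}
Let $c\colon I^m\to I^m$ be given by Lemma \ref{decoders}(2) for $v$, $w$ and $i_1,\dots,i_m$. For $p\in I^m$, let $t(p)\in T$ be equal to $c(p)$ at every index in $P'$, and equal to $s$ elsewhere. The map $t\colon I^m\to T$ is continuous for the norm metric.

Fix $l$. Since $g_{i_l}$ fixes $\Gamma_q$ pointwise, we have
$$\|g_{i_l}\circ t(p)-s\|\le\eta\ \text{ if }p_l=0,\qquad\|g_{i_l}\circ t(p)-s'\|\le\eta\ \text{ if }p_l=1.$$
By definition, $F_{u\circ\tau_{i_l}}(t(p))=U_{i_l}(g_{i_l}\circ t(p))$. By \eqref{fine}, this number is within $\eps'$ of $U_{i_l}(s)$ on the face $\{p_l=0\}$, and within $\eps'$ of $U_{i_l}(s')$ on the face $\{p_l=1\}$. By \eqref{step}, the two faces have disjoint images under the continuous map
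$$F\circ t\colon I^m\to L(\Theta(x)).$$
This holds for every $l$, so $\dim L(\Theta(x))\ge m$ by Fact \ref{dimension}(1). Now apply \eqref{sameL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the set of stable points is not meager, the first conclusion holds by Lemma \ref{stable}. Otherwise, by Lemma \ref{typical}, comeagerly many points are typical and not stable. Then the second conclusion holds by Proposition \ref{unstable}.
\end{proof}

\section{Systems of finite dimension}\label{s:red}

We now prove the remaining theorems of the introduction. For $m\ge1$ and a fixed increasing sequence of indices, the set of $x\in(I^m)^\N$ converging along that sequence is meager. Every $x$ has a convergent subsequence, so every $\Ett(I^m)$-class is meager.

\begin{proof}[Proof of Theorem \ref{ergodic}]
Compose the homomorphism with the reduction of Proposition \ref{translation}(1). We obtain a Borel homomorphism $\theta$ from $\Ett(I^{n+1})$ to $\Ett(Q)$ with $\dim L(\theta(x))\le n$ for all $x$. By Theorem \ref{main}, it maps a comeager set into a single class. Hence so does the original homomorphism.
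\end{proof}

\begin{proof}[Proof of Theorem \ref{manifolds}]
Let $m=\dim M$. Then $I^m$ embeds in $M$, and $K$ embeds in $Q$. So a Borel reduction from $\Ett(M)$ to $\Ett(K)$ would give a Borel reduction $\theta$ from $\Ett(I^m)$ to $\Ett(Q)$ with $\dim L(\theta(x))<m$ for all $x$. By Theorem \ref{main}, some $\Ett(I^m)$-class would be comeager, a contradiction. The displayed chain follows, since $I^m$ embeds in $I^{m+1}$ and in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hierarchy}]
The reductions are inclusions. By Proposition \ref{translation}(2), $\Ett(I^{n+1})\le_B\Pm_{n+1}$. By Theorem \ref{ergodic}, $\Ett(I^{n+1})\not\le_B\Pm_n$. So $\Pm_n<_B\Pm_{n+1}\le_B\Pm_{\rm fin}$ for all $n$.

Suppose that $\Pm\le_B\Pm_{\rm fin}$. Then there is a Borel reduction from $\Ett(Q)$ to $\Pm_{\rm fin}$. For some $m\ge1$, the Borel set of $z\in Q^\N$ that are sent to systems of dimension less than $m$ is nonmeager. Composing with the reduction of Proposition \ref{translation}(1), we get a Borel reduction $\theta_0$ from $\Ett(Q)$ to itself with $\dim L(\theta_0(z))<m$ on a nonmeager Borel set.

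Write $Q=I^m\times Q$, so that each $z$ is a pair $(x,x')$ with $x\in(I^m)^\N$ and $x'\in Q^\N$. By the Kuratowski--Ulam theorem, there is $x'$ such that the map $\theta(x)=\theta_0(x,x')$ satisfies $\dim L(\theta(x))<m$ on a nonmeager set. This map satisfies hypothesis (a) of Theorem \ref{main}. It also satisfies (b), because $g\times{\rm id}$ is a homeomorphism of $Q$ whenever $g$ is a homeomorphism of $I^m$. So $\theta$ maps a comeager set into a single class. As $\theta_0$ is a reduction, the sequences $(x,x')$ for $x$ in this set all have the same type. Then all these $x$ converge along one fixed subsequence, which is impossible for a comeager set.
\end{proof}

\section{Remarks and questions}

The systems produced in the proof of Theorem \ref{universal} may be infinite-dimensional, and Theorem \ref{hierarchy} shows that this cannot be avoided. It also shows that on any fixed compact manifold, conjugacy of pointed minimal homeomorphisms is strictly simpler than $\Pm$. Peng \cite{Peng} proved that minimal homeomorphisms of the two-torus are not classifiable by countable structures, which suggests the following question.

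\begin{question}
Does the complexity of the conjugacy relation of pointed minimal homeomorphisms of $\mathbb T^n$ increase strictly with $n$?
\end{question}

Our proof of Theorem \ref{main} uses only small cubes, so it does not distinguish manifolds of the same dimension.

\begin{question}
Is $\Ett(M)\sim_B\Ett([0,1]^n)$ for every compact $n$-manifold $M$? Is $\Ett([0,1]^n)\sim_B\Pm_n$ for $n\ge1$?
\end{question}

Theorem \ref{universal} characterizes the orbit equivalence relations below $\Pm$, and the results of \cite{HKL,Hjorth,Kaya} give a good understanding of those below $\Pm_0$. We know of no such description in between.

\begin{question}
For $n\ge1$, is there a dynamical condition on a Polish group action, analogous to turbulence, that is equivalent to the conclusion of Theorem \ref{ergodic} for its orbit equivalence relation?
\end{question}

\end{document}
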